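\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\casetitle}[2]{\par\medskip\noindent\textbf{Case (#1)}: \textit{#2}.\quad}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ddiv}{div}

\title{On limits of gonality-tight curves}
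\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The curves whose first two gonalities differ by $1$ are the smooth plane curves. DeVleming and Stapleton conjectured that a smooth limit of such curves is again a plane curve when the degree is a prime other than a Markov number. We disprove this by constructing non-planar smooth limits in every degree $d$ for which $d-1$ is not squarefree. These degrees include more than $62\%$ of the primes. We compute the first two gonalities of the limits, and extend the construction to surfaces and to nodal threefolds when $d\equiv 1 \pmod 4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For a curve or a graph, write $\gon_r$ for the least degree of a divisor of rank $r$. Following Dropulji\'c and Len \cite{DL}, we call it \emph{gonality-tight} if $\gon_2=\gon_1+1$. Those authors describe a large family of gonality-tight graphs, and prove that its members stay tight under equal subdivision and on passing to the metric graph. Their model is the case of curves. A smooth curve with $\gon_1=d-1$ and $\gon_2=d$ is a plane curve of degree $d$ \cite[Lemma 7.1]{FJKO}, and Noether's theorem then gives its whole gonality sequence \cite{Har}.

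A basic problem in the subject is to understand the locus of objects sharing a gonality sequence (see \cite[Question 1.3]{ADMYY} and \cite{DL}). Here we ask whether the locus of gonality-tight curves is closed in the moduli space of smooth curves. In other words, must a smooth limit of plane curves of degree $d$ be a plane curve?

The question goes back to Mori \cite{Mor}. He showed that hypersurfaces of composite degree have smooth limits that are not hypersurfaces, and asked whether this can occur in prime degree when the dimension is at least three. It cannot for quintics, or for septic threefolds \cite{OS}. In lower dimension, quintics do have such limits, as shown by Horikawa \cite{Hor} for surfaces and by Griffin \cite{Gri} for curves.

DeVleming and Stapleton \cite{DS} explained Griffin's example through the \emph{Markov numbers} $1,2,5,13,29,\ldots$, which are the entries of the positive integer solutions of $a^2+b^2+c^2=3abc$. They found non-planar smooth limits in every Markov degree greater than $2$, proved that there are none in degree $7$, and proposed the following.

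\begin{conjecture*}[\cite{DS}]
If $d$ is a prime and is not a Markov number, then every smooth limit of plane curves of degree $d$ is a plane curve.
\end{conjecture*}

Our main result shows that the conjecture fails for most primes.

\begin{maintheorem}\label{main:limits}
Let $n\geq 2$ and $k\geq 1$ be integers, and let $d=kn^2+1$. Then there is a smooth limit of plane curves of degree $d$ that is not isomorphic to a smooth plane curve.
\end{maintheorem}

By a theorem of Mirsky \cite{Mir}, the primes $d$ with $d-1$ squarefree have relative density $\prod_\ell\big(1-\frac{1}{\ell(\ell-1)}\big)=0.3739\ldots$, where $\ell$ runs over all primes. On the other hand, only $O((\log x)^2)$ Markov numbers lie below $x$ \cite{Zag}. We therefore obtain the following.

\begin{corollary*}
The conjecture is false for a set of primes of relative density $0.626\ldots$. This set includes $17,19,37,41,53,61,73$ and $97$.
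\end{corollary*}

Odd Markov numbers are congruent to $1$ modulo $4$, so Theorem \ref{main:limits} also covers every prime degree in which a non-planar limit was found in \cite{DS}. The limits are explicit, which lets us measure how far they are from being gonality-tight.

\begin{maintheorem}\label{main:gonality}
The limit $C$ in Theorem \ref{main:limits} may be chosen so that the following hold.
\begin{enumerate}
\item There are cyclic covers $C\to M$ and $M\to B$, of degrees $n$ and $k$ respectively, where $B$ is a smooth plane curve of degree $n$.
\item Every base-point-free linear series on $C$ of degree at most $d$ is pulled back from $B$.
\item The first two gonalities of $C$ are
\[
\gon_1(C)=(d-1)\Big(1-\frac1n\Big)\qquad\text{and}\qquad \gon_2(C)=d-1.
\]
\end{enumerate}
\end{maintheorem}

Thus each square factor of $d-1$ contributes a limit with a different gonality sequence. When $n=2$, the construction persists in dimensions two and three.

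\begin{maintheorem}\label{main:higher}
Let $d\geq 5$ be congruent to $1$ modulo $4$.
\begin{enumerate}
\item There is a smooth limit of surfaces of degree $d$ in $\PP^3$ that is not isomorphic to a surface in $\PP^3$.
\item There is a limit of smooth threefolds of degree $d$ in $\PP^4$ that has at worst ordinary double points and is not isomorphic to a hypersurface in $\PP^4$.
\end{enumerate}
\end{maintheorem}

For $d=5$, Part (1) is due to Horikawa. Part (2) shows that Mori's question has a negative answer for threefolds in infinitely many prime degrees once nodes are allowed. It does not settle his question for smooth threefolds. We also prove nothing new about graphs, and we do not determine all the degrees in which the gonality-tight locus is closed.

\begin{question}
Is every smooth limit of plane curves of degree $11$ a plane curve? Are there infinitely many primes with this property?
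\end{question}

\subsection{Strategy of the proof of the main theorems}
Let $B$ be a plane curve of degree $n$ with equation $f$. Setting $w=f/t$ and letting $t$ tend to $0$ degenerates the plane to the cone over $B$. This device is due to Mori, who takes a limit curve that avoids the vertex of the cone. That forces $n$ to divide $d$. Instead, we let our curves converge to $n$ times a curve $M$ of fractional degree $d/n$ that passes through the vertex. This is possible when $B$ has a line of total contact.

In Section \ref{sec:construction} we construct an $n$-sheeted cover $C$ of $M$, show that its genus is exactly $\binom{d-1}{2}$, and write down the family of plane curves. Section \ref{sec:lemmas} contains two general lemmas. The first shows that no singularities can remain in a limit once all the genus is accounted for, and the second controls the functions of small degree on a cyclic cover. The three theorems are proved in Section \ref{sec:proofs}.

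The identity \eqref{eq:identity} that defines our family has the same shape as Tono's equations for rational unicuspidal curves \cite{Ton}. The equations used for Theorem \ref{main:higher} are of the kind found in Griffin's study of quintics \cite{Gri}.

\section{Preliminaries}

We work over $\CC$. Unless stated otherwise, curves are smooth, projective and connected. We write $g_X$ for the genus of a curve $X$ and $\CC(X)$ for its function field. A smooth plane curve of degree $n\geq2$ has genus $\binom{n-1}{2}$, and its first two gonalities are $n-1$ and $n$ \cite{Har}.

\begin{definition}
A variety $Y$ is a \emph{limit} of hypersurfaces of degree $d$ if it is the fibre over $0$ of a flat projective family over a smooth pointed curve $(T,0)$, whose other fibres are smooth hypersurfaces of degree $d$. It is a \emph{smooth limit} if $Y$ is smooth.
\end{definition}

We use Bertini's theorem in the following form. Let $V$ be a finite-dimensional space of sections of a line bundle on a smooth variety, with no common zero, and let $\sigma_0$ be any section. Then the zero scheme of $\sigma_0+\sigma$ is smooth for general $\sigma\in V$.

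We also need the Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{Sti}. If $X\to X_1$ and $X\to X_2$ have degrees $d_1$ and $d_2$, and $\CC(X_1)$ and $\CC(X_2)$ together generate $\CC(X)$, then
\begin{equation}\label{eq:CS}
g_X\leq d_1g_{X_1}+d_2g_{X_2}+(d_1-1)(d_2-1).
\end{equation}

Finally, we recall how cyclic covers are made \cite[Proposition 3.7.3]{Sti}. Let $L$ be a line bundle on a curve $X$, let $m\geq1$, and let $\alpha$ be a non-zero rational section of $L^{m}$. Let $S$ be a non-empty finite subset of $X$. Suppose that the order of $\alpha$ is $\pm1$ modulo $m$ at the points of $S$, and $0$ modulo $m$ elsewhere. Adjoining an $m$-th root of $\alpha$ then gives a curve $X'$ and a cyclic cover $X'\to X$ of degree $m$. It is totally ramified over $S$ and unramified elsewhere, so
\begin{equation}\label{eq:RH}
2g_{X'}-2=m(2g_X-2)+(m-1)|S|.
\end{equation}
We say that the cover is \emph{totally branched along $S$}. The trivial case $m=1$ is allowed.

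\section{A tower of covers and a family of plane curves}\label{sec:construction}

Throughout this section, we fix $n\geq2$ and $k\geq 1$, and set $d=kn^2+1$.

\subsection{The tower}
Let $x,y,z$ be coordinates on $\PP^2$, and set
\[
s=z^{n-1}+x^{n-1}\qquad\text{and}\qquad f=xs-y^n.
\]
The partial derivatives of $f$ have no common zero in $\PP^2$, so $f$ defines a smooth curve $B$. Let $p=(0:0:1)$, and let $Z$ be the sum of the $n-1$ points where $y=s=0$. On $B$ we have $xs=y^n$, and
\begin{equation}\label{eq:divisors}
\ddiv(x)=n\cdot p,\qquad \ddiv(y)=p+Z,\qquad \ddiv(s)=n\cdot Z.
\end{equation}
We write $\cO(1)$ for the hyperplane bundle on $B$ and for its pullback to any cover.

Choose general forms $a$ and $b$ in $x,y,z$, of degrees $kn$ and $kn-n+2$ respectively, and consider the rational section
\[
\alpha=a+\frac{sb}{y}
\]
of $\cO(kn)$ on $B$.

\begin{claim}\label{claim:alpha}
The section $\alpha$ has a simple pole at $p$, no other poles, and $d$ simple zeros.
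\end{claim}
\begin{proof}
By \eqref{eq:divisors}, the only pole of $s/y$ is a simple pole at $p$. As $b$ is general, $b(p)\neq0$, which proves the statement about poles. The forms of degree $kn$ have no common zero, so the zeros of $\alpha$ on $B\setminus\{p\}$ are simple by Bertini's theorem. Their number is $\deg\cO(kn)+1=kn^2+1$.
\end{proof}

Let $M\to B$ be the cyclic cover of degree $k$ defined by
\[
w^k=-\alpha.
\]
It is totally branched along a set of $d+1$ points, one of which is $p$. Denote by $p'$ the point of $M$ above $p$. Then $w$ is a rational section of $\cO(n)$ on $M$ whose only pole is a simple pole at $p'$. By \eqref{eq:RH},
\begin{equation}\label{eq:genusM}
2g_M-2=kn(n-3)+(k-1)(d+1).
\end{equation}

Next, choose a general form $G$ of degree $d$ in $x,y,z$, and set
\[
W=w^k+a\qquad\text{and}\qquad \beta=wW^n+sG.
\]
We regard $\beta$ as a rational section of $\cO(kn+1)^n$ on $M$.

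\begin{claim}\label{claim:beta}
There is a set $S\subset M$ of $kn(d+1)+2$ points such that the order of $\beta$ is $\pm1$ modulo $n$ on $S$, and $0$ modulo $n$ elsewhere.
\end{claim}
\begin{proof}
On $M$ we have $W=-sb/y$ and $y^n=xs$. Hence $\beta=s\beta'$, where
\[
\beta'=G+(-1)^n\,\frac{w\,s^{n-2}\,b^n}{x}
\]
is a rational section of $\cO(d)$. By \eqref{eq:divisors}, every order of $s$ is divisible by $n$, so it is enough to consider $\beta'$.

The section $\beta'$ is regular away from $p'$. At $p'$, the sections $s$ and $b$ do not vanish, $w$ has a simple pole, and $x$ vanishes to order $kn$. So $\beta'$ has a pole of order exactly $kn+1$ there. Since $G$ is general, Bertini's theorem shows that the zeros of $\beta'$ are simple. The bundle $\cO(d)$ has degree $knd$ on $M$, so there are $knd+kn+1$ of them. We take $S$ to consist of these zeros and $p'$.
\end{proof}

Let $C\to M$ be the cyclic cover of degree $n$ defined by
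\[
v^n=-\beta.
\]
By Claim \ref{claim:beta}, it is totally branched along $S$.

\begin{proposition}\label{prop:genus}
The genus of $C$ is $\binom{d-1}{2}$.
\end{proposition}
\begin{proof}
We combine \eqref{eq:RH} with \eqref{eq:genusM}, and substitute $kn^2=d-1$:
\begin{align*}
2g_C-2&=n(2g_M-2)+(n-1)\big(kn(d+1)+2\big)\\
&=(d-1)(n-3)+(kn-n)(d+1)+(d-1-kn)(d+1)+2n-2\\
&=(d-1)(n-3)+(d-1)(d+1)-n(d-1)-2\\
&=(d-1)(d-2)-2.\qedhere
\end{align*}
\end{proof}

\subsection{The plane curves}\label{sec:family}
We now treat $w$ as a variable of weight $n$, so that $W=w^k+a$ is a polynomial of weighted degree $kn$. Define
\[
\Phi=yW+sb\qquad\text{and}\qquad
F=xW^n+\sum_{j=0}^{n-1}\binom nj\,(yW)^j\,s^{n-1-j}\,b^{n-j}.
\]
The binomial theorem gives $sF=xsW^n+\Phi^n-y^nW^n$, that is,
\begin{equation}\label{eq:identity}
sF=\Phi^n+fW^n.
\end{equation}
The polynomial $\Phi$ is weighted homogeneous of degree $kn+1$, and $F$ is weighted homogeneous of degree $n(kn+1)-(n-1)=d$.

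For $\tau\neq0$, let $C_\tau$ be the plane curve of degree $d$ defined by the form
\[
F_\tau=F\big(x,y,z,\,f/\tau^n\big)+\tau^nG.
\]
As $G$ is general, $C_1$ is smooth. Hence $C_\tau$ is smooth for all but finitely many $\tau\neq0$. Let $T$ be the complement of those values in $\bA^1$, so that $0\in T$.

\section{Two technical lemmas}\label{sec:lemmas}

Both results of this section are standard in nature, and we include the short proofs.

\subsection{Recognising a smooth limit}
The first lemma lets us identify a limit from an affine piece of it.

\begin{lemma}\label{lemma:limit}
Let $(T,0)$ be a smooth pointed curve, not necessarily projective, and let $\mathcal C\to T\setminus\{0\}$ be a smooth projective family of curves of genus $g\geq2$. Let $\mathcal U\to T$ be a smooth morphism, with $\mathcal U$ irreducible and birational to $\mathcal C$ over $T$. Suppose that the fibre $\mathcal U_0$ is a non-empty open subset of a curve $C$ of genus $g$. Then, after a base change, $\mathcal C$ extends to a smooth projective family with central fibre $C$.
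\end{lemma}
\begin{proof}
By semistable reduction \cite{DM}, after a base change $\mathcal C$ extends to a relatively minimal smooth surface $\overline{\mathcal C}$, projective over $T$, whose central fibre is reduced and nodal. The hypotheses on $\mathcal U$ are preserved by the base change.

The curve $\mathcal U_0$ defines a divisorial valuation of the function field of $\overline{\mathcal C}$, centred on the central fibre. A divisorial valuation centred at a point of a smooth surface is extracted by a sequence of point blow-ups, so its divisor is a rational curve. Since $C$ is not rational, the centre is a component of the central fibre, and that component has normalisation $C$.

The central fibre has arithmetic genus $g=g_C$. Therefore its dual graph is a tree without loops, and all its other components are smooth rational curves. If there were any other components, one of them would be a leaf of the tree. That leaf would be a $(-1)$-curve, contradicting minimality. So the central fibre is $C$.
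\end{proof}

\subsection{Functions of small degree}
The second lemma says that a heavily branched cover has no new pencils of small degree.

\begin{lemma}\label{lemma:descent}
Let $X'\to X$ be a cyclic cover that is totally branched along $S$. Then every rational function on $X'$ of degree less than $|S|/2$ is pulled back from $X$.
\end{lemma}
\begin{proof}
Suppose that $\psi\in\CC(X')$ does not lie in $\CC(X)$. Let $X''$ be the curve with function field $\CC(X)(\psi)$. It is an intermediate cover, of some degree $m\geq2$ over $X$. It is again totally ramified over $S$ and unramified elsewhere, so
\[
g_{X''}=mg_X+(m-1)\big(|S|/2-1\big).
\]
Let $e$ be the degree of $\psi$ on $X''$. Applying \eqref{eq:CS} to $X''\to X$ and $\psi\colon X''\to\PP^1$ gives $g_{X''}\leq mg_X+(m-1)(e-1)$. Hence $e\geq|S|/2$. The degree of $\psi$ on $X'$ is a multiple of $e$, which proves the lemma.
\end{proof}

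\section{Proof of the main theorems}\label{sec:proofs}

For the first two theorems, we keep the notation of Section \ref{sec:construction}. We begin by showing that the top of the tower is a limit of the curves $C_\tau$.

\begin{proposition}\label{prop:limit}
The curve $C$ is a smooth limit of plane curves of degree $d$.
\end{proposition}
\begin{proof}
Set $z=1$. In $\bA^4\times T$, with coordinates $x,y,w,v,\tau$, let $\mathcal U$ be defined by
\begin{equation}\label{eq:U}
f=\tau^nw,\qquad \Phi=\tau v,\qquad v^n+wW^n+sG=0,\qquad sywv\neq0.
\end{equation}

Where $\tau\neq0$, the first two equations determine $w$ and $v$. By \eqref{eq:identity}, we then have
\[
\tau^n\big(v^n+wW^n+sG\big)=\Phi^n+fW^n+\tau^nsG=sF_\tau.
\]
As $s\neq0$, this part of $\mathcal U$ is an open subset of the total space of the family $C_\tau$. In particular, it is smooth over $T$.

Where $\tau=0$, the equations become
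\[
f=0,\qquad w^k=-\alpha,\qquad v^n=-\beta.
\]
So $\mathcal U_0$ is a non-empty open subset of $C$. Along $\mathcal U_0$, the three equations in \eqref{eq:U} have independent differentials in $x,y,w,v$. Indeed, the first involves only $dx$ and $dy$, and is non-zero because $B$ is smooth. The second does not involve $dv$, and its coefficient of $dw$ is $kyw^{k-1}\neq0$. The coefficient of $dv$ in the third is $nv^{n-1}\neq0$.

Thus $\mathcal U\to T$ is smooth. It follows that the part with $\tau\neq0$ is dense, so $\mathcal U$ is irreducible and birational over $T$ to the family $C_\tau$. By Proposition \ref{prop:genus}, the curves $C$ and $C_\tau$ have the same genus, and Lemma \ref{lemma:limit} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main:gonality}}
Part (1) holds by construction. For Part (2), let $\psi$ be a rational function on $C$ of degree at most $d$. Since $kn\geq2$, the cover $C\to M$ is branched along $kn(d+1)+2>2d$ points. By Lemma \ref{lemma:descent}, the function $\psi$ comes from $M$, where its degree is at most $\lfloor d/n\rfloor=kn$. The cover $M\to B$ is totally branched along $kn^2+2>2kn$ points, so the same lemma shows that $\psi$ comes from $B$.

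The ratio of two sections of a linear series of degree at most $d$ is a function of degree at most $d$. Hence the morphism defined by such a series factors through $B$, which proves Part (2).

The map $C\to B$ has degree $kn$. Pulling back from $B$ gives
\[
\gon_1(C)\leq kn(n-1)\qquad\text{and}\qquad\gon_2(C)\leq kn^2.
\]
Both bounds are smaller than $d$, and a series of minimal degree for its rank has no base points. By Part (2), the series realising the first two gonalities are therefore pulled back from $B$, and both inequalities are equalities. As $kn^2=d-1$, this is Part (3). \qed

\subsection{Proof of Theorem \ref{main:limits}}
By Proposition \ref{prop:limit}, the curve $C$ is a smooth limit of plane curves of degree $d$. By Theorem \ref{main:gonality},
\[
\gon_2(C)-\gon_1(C)=kn\geq2.
\]
So $C$ is not gonality-tight, and cannot be a smooth plane curve. \qed

\subsection{Proof of Theorem \ref{main:higher}}
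The notation in this subsection is independent of Section \ref{sec:construction}. Write $d=4k+1$, and let $r\in\{2,3\}$ be the dimension. We use coordinates $x=(x_0,x_1,x_2)$ and $z=(z_1,\ldots,z_{r-1})$ on $\PP^{r+1}$. We add a variable $w$ of weight $2$, and variables $u_1,u_2$ of weight $2k+1$.

Choose general polynomials $a,b$ of weighted degree $2k$ in $x,z,w$. Then choose a general form $G$ of degree $d$ in $x,z$. For $\tau\neq0$, let $Y_\tau\subset\PP^{r+1}$ be the hypersurface of degree $d$ given by
\[
a^2x_0+2ab\,x_1+b^2x_2+\tau^2G=0,\qquad\text{where } w=(x_0x_2-x_1^2)/\tau^2.
\]
As before, let $T\subset\bA^1$ be obtained by removing the finitely many $\tau\neq0$ for which $Y_\tau$ is singular.

Define $u_1$ and $u_2$ on $Y_\tau$ by the second and third equations below. Direct expansion shows that all nine equations hold on $Y_\tau$:
\begin{align*}
&(E_1)\quad x_0x_2-x_1^2=\tau^2w, &&(E_4)\quad x_0u_2-x_1u_1=\tau bw, &&(E_7)\quad u_1^2+x_0G+b^2w=0,\\
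&(E_2)\quad ax_0+bx_1=\tau u_1, &&(E_5)\quad x_2u_1-x_1u_2=\tau aw, &&(E_8)\quad u_2^2+x_2G+a^2w=0,\\
&(E_3)\quad ax_1+bx_2=\tau u_2, &&(E_6)\quad au_1+bu_2+\tau G=0, &&(E_9)\quad u_1u_2+x_1G-abw=0.
\end{align*}
The system is symmetric under exchanging $(x_0,u_1,a)$ with $(x_2,u_2,b)$.

The variables $x,z,w,u_1,u_2$ embed $Y_\tau$ in a weighted projective space $\PP$. Let $\mathcal Y\subset\PP\times T$ be the closure of the family. It is flat and projective over $T$, and we denote its central fibre by $Y_0$.

\begin{claim}\label{claim:singularities}
The variety $\mathcal Y$ is smooth, and $\cO(1)$ is a line bundle on it. The fibre $Y_0$ is smooth if $r=2$, and has at worst ordinary double points if $r=3$.
\end{claim}
\begin{proof}
Let $\widehat{\mathcal Y}\subset(\bA^{r+5}\setminus\{0\})\times T$ be the punctured affine cone over $\mathcal Y$. It is irreducible of codimension $4$. So if four of the equations have independent differentials at a point, they define $\widehat{\mathcal Y}$ near that point. Fix a point of $\widehat{\mathcal Y}$ with $\tau=0$. By $(E_1)$, it falls into one of three cases.

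\casetitle{A}{$x_0\neq0$ or $x_2\neq0$}
By symmetry, assume that $x_0\neq0$. We use $(E_1)$, $(E_2)$, $(E_4)$ and $(E_7)$ with $\tau=0$. The equation $(E_1)$ defines a smooth variety in the space with coordinates $x,z,w$ and $x_0\neq0$. Since $a$ is general, $(E_2)$ cuts out a smooth divisor on it by Bertini's theorem. Since $G$ is general, $x_0G+b^2w$ has a smooth zero scheme on that divisor, so $(E_7)$ defines a smooth double cover. Finally, $(E_4)$ determines $u_2$. Hence $\widehat{\mathcal Y}$ is smooth over $T$ at the point.

\casetitle{B}{$x=0$ and $(a,b)\neq(0,0)$}
By symmetry, assume that $a\neq0$. We use $(E_2)$, $(E_3)$, $(E_6)$ and $(E_8)$. With $\tau$ held at $0$, their differentials at the point are
\[
a\,dx_0+b\,dx_1,\quad a\,dx_1+b\,dx_2,\quad a\,du_1+b\,du_2+u_1\,da+u_2\,db,\quad 2u_2\,du_2+G\,dx_2+d(a^2w).
\]
If $w\neq0$, then $u_2\neq0$ by $(E_8)$, and the minor in $dx_0,dx_1,du_1,du_2$ equals $2a^3u_2$. If $w=0$, then $u_1=u_2=0$ by $(E_7)$ and $(E_8)$, and the minor in $dx_0,dx_1,du_1,dw$ equals $a^5$. In both situations $\widehat{\mathcal Y}$ is smooth over $T$ at the point.

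\casetitle{C}{$x=0$ and $a=b=0$}
Here $u_1=u_2=0$ by $(E_7)$ and $(E_8)$, so $(z,w)\neq0$. If $r=2$, this case does not arise, because general $a$ and $b$ have no common zero on the weighted projective line with coordinates $z_1,w$.

If $r=3$, then $a$ and $b$ meet transversally in finitely many points of the weighted projective plane with coordinates $z_1,z_2,w$. At each of them $z\neq0$, and so $G\neq0$ as $G$ is general. The differentials of $(E_7)$, $(E_8)$ and $(E_9)$ at our point are $G\,dx_0$, $G\,dx_2$ and $G\,dx_1$. These three equations therefore define a smooth variety, on which $a,b,u_1,u_2,\tau$ form part of a system of local coordinates. The equation $(E_6)$ cuts out a smooth hypersurface in it, since $G\neq 0$. The fibre of this hypersurface over $\tau=0$ is $au_1+bu_2=0$. This is a threefold ordinary double point, times the direction of the $\CC^*$-orbit.

\medskip
It remains to check that $\CC^*$ acts freely on $\widehat{\mathcal Y}$. This is clear where $(x,z)\neq0$, which includes all points with $\tau\neq0$. At a point with $x=z=0$, we have $w\neq0$ by $(E_7)$ and $(E_8)$. Then $a\neq0$, since $a$ contains the monomial $w^k$, and so $u_2\neq0$ by $(E_8)$. The weights $2$ and $2k+1$ of $w$ and $u_2$ are coprime. The action is therefore free, and the claim follows by passing to the quotient.
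\end{proof}

The fibre $Y_0$ is connected and normal, hence irreducible. Let $L$ be the restriction of $\cO(1)$ to $Y_0$. It is ample, and specialising from $Y_\tau$ gives
\[
L^r=d\qquad\text{and}\qquad K_{Y_0}\sim(d-r-2)L.
\]
Suppose for a contradiction that $Y_0$ is isomorphic to a hypersurface of degree $d'$ in $\PP^{r+1}$, with hyperplane bundle $H$.

We first show that $d'=d$ and $L\cong H$. If $r=2$, then $K_{Y_0}$ is ample and $d'(d'-4)^2=d(d-4)^2$, so $d'=d$. The Picard group of a smooth surface in $\PP^3$ has no torsion, so $L\cong H$. If $r=3$, then $L\cong H^j$ for some $j\geq1$ by the Grothendieck--Lefschetz theorem. We get $d=j^3d'$ and $d'-5=j(d-5)$. The second equation gives $d'\geq d$, so $j=1$ and $d'=d$.

The sections $x_0,x_1,x_2$ of $L$ are now linear forms on $\PP^{r+1}$. By $(E_1)$, the quadric $x_0x_2-x_1^2$ vanishes on $Y_0$. As $d>2$, it vanishes identically. By unique factorisation,
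\[
(x_0,x_1,x_2)=(\lambda^2\xi,\ \lambda\mu\,\xi,\ \mu^2\xi)
\]
on $Y_0$, for some constants $(\lambda,\mu)\neq(0,0)$ and some section $\xi$ of $L$.

By $(E_7)$ and $(E_8)$, the projection that forgets $u_1$ and $u_2$ is finite on $Y_0$. Its image has dimension $r$ and lies in the $r$-dimensional weighted projective space $\Lambda$ with coordinates $\xi,z,w$. So the image is all of $\Lambda$. The equations $(E_2)$ and $(E_3)$ then force $\lambda a+\mu b$ to vanish on $\Lambda$, and in particular on the locus $x=0$. But $a$ and $b$ are general, so their restrictions to that locus are linearly independent. This contradiction, together with Claim \ref{claim:singularities}, proves the theorem. \qed

\medskip

We close with the two smallest counterexamples to the conjecture.

\begin{example}
Plane curves of degree $17$ have genus $120$, and their first two gonalities are $16$ and $17$. There are two ways to write $17=kn^2+1$.

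For $(n,k)=(4,1)$, the limit is a cyclic quadruple cover of a plane quartic, totally branched along $74$ points. Its first two gonalities are $12$ and $16$. For $(n,k)=(2,4)$, the limit is a double cover of a curve of genus $24$, branched along $146$ points. Its first two gonalities are $8$ and $16$.

In degree $19$, we take $(n,k)=(3,2)$. The curve $M$ is a double cover of a plane cubic and has genus $11$. The limit is a cyclic triple cover of $M$, totally branched along $122$ points. It has genus $153$, and its first two gonalities are $12$ and $18$.
\end{example}

\end{document}
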